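\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\Q{\mathbb Q}
\def\C{\mathscr C}\def\B{\mathscr B}\def\D{\mathscr D}\def\A{\mathscr A}
\def\d{{\rm d}}\def\e{{\rm e}}\def\Ent{{\rm Ent}}\def\vv{\varepsilon}
\def\<{\langle}\def\>{\rangle}\def\ff{\frac}\def\wt{\widetilde}

\title{\bf A Gross Theorem for Non-Symmetric Markov Semigroups and Applications to Functional SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The hypercontractivity of non-symmetric Markov semigroups is characterized by a log-Sobolev inequality. The Dirichlet form is replaced by the Donsker--Varadhan functional, and the inequality is imposed on two independent copies of the process. If the process is ergodic in total variation or has an $L^2$-spectral gap, the best constant agrees, up to universal factors, with the first time at which $\|P_t\|_{2\to4}\le1$. A dual form of this result holds with no ergodicity assumption. One copy is not enough in general, but it suffices under a weak integrability condition on the heat kernel. As applications, we obtain a necessary and sufficient condition for non-degenerate functional SDEs to be hypercontractive, verify it for superlinear memory of arbitrary length, and prove a comparison theorem for degenerate diffusions.

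\medskip\noindent
{\bf AMS subject Classification:} 60J25, 47D07, 60H10, 34K50.\\
{\bf Keywords:} Hypercontractivity, log-Sobolev inequality, Donsker--Varadhan functional, mutual information, functional stochastic differential equation.
\end{abstract}

\section{Introduction}

A Markov semigroup $P_t$ with invariant probability measure $\mu$ is called hypercontractive if $\|P_t\|_{2\to4}\le1$ for large $t$, the norm being taken from $L^2(\mu)$ to $L^4(\mu)$. This property goes back to Nelson \cite{Ne}. For symmetric semigroups, Gross \cite{Gr} showed that it is equivalent to the log-Sobolev inequality for the Dirichlet form.

The equivalence breaks down without symmetry. Bao, Wang and Yuan \cite{BWY} proved the hypercontractivity for a class of functional stochastic differential equations (FSDEs), and pointed out that the log-Sobolev inequality fails for them. The same happens for stochastic Hamiltonian systems \cite{W17}. Such models have mostly been treated with the dimension-free Harnack inequality of \cite{W97}, which gives sufficient conditions of dissipative type; see also \cite{BWY2,BY,HKMR,MW}. For the underdamped Langevin dynamics with a convex potential, Li and Lu \cite{LL} recently deduced the hypercontractivity from a space-time log-Sobolev inequality, and noted that their implication, unlike that of Gross, goes in one direction only.

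Large deviation theory suggests a substitute for the Dirichlet form. The hypercontractivity implies that the relative entropy is bounded by a multiple of the Donsker--Varadhan functional, and in the symmetric case this bound is the log-Sobolev inequality; see \cite[\S6.1]{DS} and \cite{Wu}. We will see that in general the converse is false, but that it becomes true, with universal constants, for two independent copies of the process.

\medskip

Let $(X_t,\P_x)$ be a c\`adl\`ag Markov process on a Polish space $E$, with semigroup $P_t$ and invariant probability measure $\mu$. Let $L$ be the generator in $L^2(\mu)$, and let $\D$ be the set of positive $u$ in its domain such that $u,1/u,Lu\in L^\infty(\mu)$. For a probability measure $\nu\ll\mu$, the relative entropy and the Donsker--Varadhan functional \cite{DV} are
$$\Ent(\nu|\mu):=\int\log\ff{\d\nu}{\d\mu}\,\d\nu,\qquad J(\nu):=\sup_{u\in\D}\int\ff{-Lu}u\,\d\nu.$$
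For $V$ in the class $\B_b(E)$ of bounded measurable functions, put
$$P_t^Vf(x):=\E_x\big[f(X_t)\e^{\int_0^tV(X_s)\d s}\big],\qquad \lambda(V):=\lim_{t\to\infty}\ff1t\log\|P_t^V\|_2,$$
where $\|\cdot\|_2$ is the operator norm in $L^2(\mu)$. The \emph{pair process} consists of two independent copies of $X_t$. Its objects carry a tilde, so that $\wt\mu=\mu\otimes\mu$ and $\wt P_t=P_t\otimes P_t$. For constants $C>0$ and $D\ge0$, consider the log-Sobolev inequality
\begin{equation}\label{LS}\Ent(\nu|\wt\mu)\le C\wt J(\nu)+D,\qquad \nu\ll\wt\mu,\end{equation}
and the dual form of the case $D=0$:
\begin{equation}\label{S}\wt\lambda(V)\le\ff1C\log\wt\mu(\e^{CV}),\qquad V\in\B_b(E\times E).\end{equation}
In the symmetric setting, bounds of this dual type go back to Federbush \cite{Fe}. We will also use two qualitative conditions, in which $\mu$ stands for the projection $f\mapsto\mu(f)$ as well.
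\begin{itemize}
\item[{\bf(E)}] $\lim_{t\to\infty}\|P_t(x,\cdot)-\mu\|_{var}=0$ for $\mu$-a.e. $x$.
\item[{\bf(G)}] $\|P_t-\mu\|_2<1$ for some $t>0$.
\end{itemize}
Our first main result reads as follows.

\begin{thm}\label{T1} There is a universal constant $K$ such that the following assertions hold for every process as above.
\begin{enumerate}
\item[$(1)$] If $\|P_t\|_{2\to4}\le1$ for some $t>0$, then \eqref{LS} and \eqref{S} hold with $C=4t$ and $D=0$.
\item[$(2)$] \eqref{S} implies $\|P_{KC}\|_{2\to4}\le1$.
\item[$(3)$] Under {\bf(E)} or {\bf(G)}, \eqref{LS} with $D=0$ implies $\|P_{KC}\|_{2\to4}\le1$.
\item[$(4)$] Under {\bf(E)}, \eqref{LS} with any $D\ge0$ implies that $\|P_{KC}\|_{2\to4}<\infty$ and that $P_t$ is hypercontractive.
\end{enumerate}\end{thm}

\paragraph{Remark 1.1} (1) Assertion (1) is essentially known, as recalled above; the new assertions are (2)--(4). For symmetric $P_t$, $J(f^2\mu)$ is the Dirichlet form of $|f|$, and the log-Sobolev inequality tensorizes and implies {\bf(G)}. So we recover the equivalence of Gross, though not his sharp exponents. Our $K$ is large and has not been optimized.

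(2) Two is the least possible number of copies. Proposition \ref{PP} gives a process satisfying {\bf(E)}, {\bf(G)} and the one-copy versions of \eqref{LS} and \eqref{S}, for which $\|P_t\|_{2\to4}=\infty$ for all $t$. Some condition is also needed in (3). For a weakly mixing deterministic flow, $\wt J(\nu)=\infty$ unless $\nu=\wt\mu$, so that \eqref{LS} holds although $P_t$ is unitary.

(3) The second copy enters for the following reason. If $P_t$ is not hypercontractive, some rare event is remembered for a long time. Its trace in the state space may move so fast that no stationary quantity detects it. We randomize the time of the event, and correlate two copies through partial information about this time. The correlation varies slowly, and Lemma \ref{L6} shows that it retains a fixed share of the entropy after summation over scales. In ergodic theory, a second copy similarly turns ergodicity into weak mixing. For $L^2$-relaxation, see Chatterjee \cite{Ch} on time averages, and Eberle and L\"orler \cite{EL}, who also use a two-point motion.

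\medskip

When a rough bound on the heat kernel is available, one copy is enough.

\begin{cor}\label{C1} Assume {\bf(E)}, and that for some $t_0,\delta>0$, $p\in[1,\infty)$ and $\varphi\ge0$ with $\mu(\varphi^\delta)<\infty$,
$$P_{t_0}f\le\varphi\,\mu(f^p)^{1/p},\qquad 0\le f\in\B_b(E).$$
Then $P_t$ is hypercontractive if and only if there are constants $C,D$ such that $\Ent(\nu|\mu)\le CJ(\nu)+D$ for all $\nu\ll\mu$.\end{cor}

We now turn to equations with memory. Fix $r_0>0$, equip $\C:=C([-r_0,0];\R^d)$ with the uniform norm, and write $X_t(\theta):=X(t+\theta)$ for $\theta\in[-r_0,0]$. Consider
\begin{equation}\label{F}\d X(t)=b(X_t)\d t+\sigma(X(t))\d B(t),\end{equation}
where $B$ is a $d$-dimensional Brownian motion, $b:\C\to\R^d$ is Lipschitz on bounded sets, and $\sigma:\R^d\to\R^d\otimes\R^d$ is Lipschitz with $\sigma$ and $\sigma^{-1}$ bounded. Let $P_t$ be the semigroup of the segment process $X_t$. A \emph{stationary perturbed pair} is a weak solution of
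\begin{equation}\label{FP}\d Y^i(t)=\big\{b(Y^i_t)+\sigma(Y^i(t))v^i(t)\big\}\d t+\sigma(Y^i(t))\d B^i(t),\qquad i=1,2,\end{equation}
such that $(Y^1_t,Y^2_t)_{t\ge0}$ is stationary. Here $(B^1,B^2)$ is a $2d$-dimensional Brownian motion and $v=(v^1,v^2)$ is progressively measurable. Let $\nu_Y$ be the law of $(Y_0^1,Y_0^2)$, and let
$$\gamma_Y:=\sup_{t>0}\ff1t\,\E\int_0^t|v(s)|^2\d s.$$
Our second main result identifies the hypercontractivity with the stability of the invariant measure under such perturbations.

\begin{thm}\label{T2}
\begin{enumerate}
\item[$(1)$] Let \eqref{F} be non-explosive with an invariant probability measure $\mu$. Then $P_t$ is hypercontractive if and only if there is a constant $C$ such that every stationary perturbed pair satisfies
\begin{equation}\label{ST}\Ent(\nu_Y|\mu\otimes\mu)\le C(1+\gamma_Y).\end{equation}
\item[$(2)$] Suppose that for some $p\ge1$, $c>0$, $\lambda_1>\lambda_2\ge0$, some probability measure $\pi$ on $[-r_0,0]$ and all $\xi\in\C$,
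\begin{equation}\label{KH}\begin{split}|b(\xi)|^2&\le c\big\{1+|\xi(0)|^{2p}+\pi(|\xi|^{2p})\big\},\\
\<b(\xi),\xi(0)\>&\le c-\lambda_1|\xi(0)|^{p+1}+\lambda_2\,\pi(|\xi|^{p+1}).\end{split}\end{equation}
Then \eqref{F} is non-explosive, $P_t$ has a unique invariant probability measure, and $P_t$ is hypercontractive.
\end{enumerate}\end{thm}

Entropy estimates for perturbed invariant measures were derived from the hyperboundedness in \cite[Theorem 4.1]{W18}; assertion (1) gives a converse. In contrast to \cite{BWY}, condition \eqref{KH} does not compare two solutions, does not restrict $r_0$, and allows the memory to grow superlinearly. For instance, it holds when $d=1$ and $b(\xi)=-\xi(0)^3+a\xi(-r_0)^3+q(\xi(0),\xi(-r_0))$, where $|a|<1$ and $q$ is any quadratic polynomial. As in \cite{BWY}, the exponential convergence in entropy and the compactness of $P_t$ for large $t$ then follow from \cite[Proposition 2.3]{W17} and \cite[Theorem 2.3]{Wu}.

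Finally, Gross's theorem allows one to compare symmetric semigroups through their Dirichlet forms. Theorem \ref{T1} does the same for degenerate non-symmetric diffusions. Call an operator on $\R^d$ \emph{regular} if it generates an It\^o equation whose coefficients are smooth with bounded derivatives of all positive orders. Let $\mu$ be a probability measure, $S_1,S_2$ regular operators and $A$ a regular vector field such that
$$\mu(fS_ig)=-\mu(\<a_i\nabla f,\nabla g\>),\quad \mu(Af)=0,\qquad f,g\in C_0^\infty(\R^d),$$
where $a_i\ge0$ is the possibly degenerate matrix of second order coefficients of $S_i$.

\begin{cor}\label{C2} Let $P^1_t$ and $P_t^2$ be generated by $S_1+A$ and $S_2+\alpha A$, where $\alpha\ne0$, and let $P^2_t$ satisfy {\bf(E)} or {\bf(G)}. If $\kappa^{-1}a_1\le a_2\le\kappa\alpha^2a_1$ for a constant $\kappa>0$, then $\|P_t^1\|_{2\to4}\le1$ implies $\|P^2_{36K\kappa t}\|_{2\to4}\le1$.\end{cor}

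Thus, strengthening a $\mu$-preserving drift can delay the hypercontractivity by at most a universal factor. For kinetic Langevin equations in this class, changing the friction from $\gamma$ to $\gamma'$ costs at most the factor $36K\max\{\gamma/\gamma',\gamma'/\gamma\}$, whatever the potential and the dimension.

\medskip

We prove Theorem \ref{T1} and Corollary \ref{C1} in Section 2, and Theorem \ref{T2} and Corollary \ref{C2} in Section 3. The Appendix contains the example announced in Remark 1.1(2).

\section{Proofs of Theorem \ref{T1} and Corollary \ref{C1}}

We work on the canonical path space with shifts $\theta_t$, write $\P=\P_\mu$, and extend this stationary law to times in $\R$ when needed. We often use the entropy inequality $\Q(F)\le\Ent(\Q|\P)+\log\P(\e^F)$. The norm $\|\cdot\|_{var}$ is normalized to be the $L^1$-distance of densities.

For a law $\Q$ on paths and $s\le t$, let $e_\Q(s,t)$ be the relative entropy of the law of $X|_{[s,t]}$ under $\Q$ with respect to the Markov process started at time $s$ from $\Q\circ X_s^{-1}$. The chain rule and convexity give
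\begin{equation}\label{SA}e_\Q(r,s)+e_\Q(s,t)\le e_\Q(r,t),\qquad r\le s\le t.\end{equation}
So a stationary $\Q$ has an entropy rate $h(\Q):=\sup_{t>0}e_\Q(0,t)/t=\lim_{t\to\infty}e_\Q(0,t)/t$. If its marginal $\nu$ satisfies $\nu\ll\mu$, then $J(\nu)\le h(\Q)$. Indeed, for $u\in\D$ the variable $\ff{u(X_t)}{u(X_0)}\exp[-\int_0^t\ff{Lu}u(X_s)\d s]$ has $\P_\nu$-mean one, and its logarithm has $\Q$-mean $-t\nu(Lu/u)$. Therefore, the inequality $\Ent(\cdot|\mu)\le CJ+D$ implies
\begin{equation}\label{LS*}\Ent(\nu|\mu)\le Ch(\Q)+D\quad\text{for every stationary }\Q\text{ with marginal }\nu\ll\mu.\end{equation}
We will prove Theorem \ref{T1}(3) and (4) with \eqref{LS} replaced by \eqref{LS*} for the pair process. We begin with the known direction.

\begin{lem}\label{L1} If $N:=\|P_t\|_{2\to4}<\infty$ for some $t>0$, then for $\nu\ll\mu$ and $V\in\B_b(E)$,
$$\Ent(\nu|\mu)\le4tJ(\nu)+4\log N,\qquad 4t\lambda(V)\le\log\mu(\e^{4tV})+4\log N.$$\end{lem}

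\begin{proof} For $u\in\D$ we have $P_su\in\D$ and $\ff\d{\d s}\nu(\log P_su)\ge-J(\nu)$. Hence
$$\nu(\log u)\le tJ(\nu)+\nu(\log P_tu).$$
Approximating $u$ by $s^{-1}\int_0^sP_ru\,\d r$, we extend this to all bounded $u$ with $\inf u>0$. Let $u_0$ be such a function with $\mu(u_0^2)\le1$, and put $u_{n+1}=(P_tu_n/N)^2$. Then $\mu(u_n^2)\le1$ and
$$\nu(\log u_0)\le2\{tJ(\nu)+\log N\}+\nu(2^{-n}\log^+u_n).$$
The functions $2^{-n}\log^+u_n$ are uniformly bounded and tend to $0$ in $L^1(\mu)$, so the last term vanishes as $n\to\infty$. The supremum of $2\nu(\log u_0)$ is $\Ent(\nu|\mu)$, which proves the first inequality.

Next, by Jensen's inequality,
$$P^V_{nt}f\le\ff1t\int_0^tP_s(\e^{tV}P_t)^{n-1}\e^{tV}P_{t-s}f\,\d s,\qquad f\ge0.$$
Since $\|\e^{tV}P_t\|_2\le N\mu(\e^{4tV})^{1/4}$, the second inequality follows.\end{proof}

The next lemma turns \eqref{LS*} into a bound on eigenvalues.

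\begin{lem}\label{L2} Assume \eqref{LS*}. Let $R>0$, $V\in\B_b(E)$, and let $W$ be a functional of $X|_{[0,R]}$ with $0\le W\le\exp[\int_0^RV(X_s)\d s]$. Put $Mf(x)=\E_x[Wf(X_R)]$. If $M\psi=r\psi$ and $M^*\phi=r\phi$ for some $r>0$ and $0\le\phi,\psi\in L^2(\mu)$ with $\mu(\phi\psi)=1$, then
$$\log r\le\ff RC\big\{\log\mu(\e^{CV})+D\big\}.$$\end{lem}

\begin{proof} The variables $r^{-n}\phi(X_0)\psi(X_{nR})\prod_{i=0}^{n-1}W\circ\theta_{iR}$ form a $\P$-martingale of mean one. Let $\Q'$ be the law having these densities on $[0,nR]$. Its initial law is $\phi\psi\mu$, and it is $\theta_R$-invariant because $M^*\phi=r\phi$. So $\Q:=R^{-1}\int_0^R\Q'\circ\theta_s^{-1}\d s$ is stationary, with a marginal $\nu\ll\mu$. Moreover,
$$e_{\Q'}(0,nR)=\E_{\Q'}\Big[\sum_{i=0}^{n-1}\log W\circ\theta_{iR}-n\log r+\log\psi(X_{nR})-\log\psi(X_0)\Big].$$
The integrand is a log-density, so its negative part is integrable. As $W$ is bounded, the same is true of $\log\psi(X_{nR})-\log\psi(X_0)$. These two terms have the same law under $\Q'$. Truncating both at $\pm N$ and using monotone convergence, we see that their difference has mean zero. Thus
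$$e_{\Q'}(0,nR)\le n\{R\nu(V)-\log r\}.$$
By convexity and \eqref{SA}, $e_\Q(0,(n-1)R)\le e_{\Q'}(0,nR)$. Hence $h(\Q)\le\nu(V)-R^{-1}\log r$, and \eqref{LS*} gives
$$\ff CR\log r\le\nu(CV)-\Ent(\nu|\mu)+D\le\log\mu(\e^{CV})+D.\qedhere$$\end{proof}

We now pass from stationary estimates to estimates on finite time intervals. Put
$$N_T(C):=\sup\Big\{\E\,\e^{\int_0^TV(X_s)\d s}:\ 0\le V\in\B_b(E),\ \mu(\e^{CV})\le2\Big\}.$$

\begin{lem}\label{L3} {\bf(E)} and \eqref{LS*} imply $N_T(C)<\infty$ for all $T>0$.\end{lem}

\begin{proof} Put $\kappa=(\log3+D)/C$ and $v=\kappa+1$. Let $p_t$ be the density, with respect to $\mu\otimes\mu$, of the absolutely continuous part of the law of $(X_0,X_t)$. By {\bf(E)}, $p_t\to1$ in $L^1(\mu\otimes\mu)$. So we can fix $t_1$ such that
$$G:=\big\{x:\ \mu(p_{t_1}(x,\cdot)>\tfrac12)>\tfrac23,\ \ \mu(p_{t_1}(\cdot,x)>\tfrac12)>\tfrac23\big\}$$
satisfies $\mu(G^c)\le\e^{-Cv}$. For $x,y\in G$ we have $\int p_{t_1}(x,z)p_{t_1}(z,y)\mu(\d z)\ge\ff1{12}$. Hence $\ff1{12}1_{G\times G}\,\mu\otimes\mu$ has a density $k\le1$ with respect to the law of $(X_0,X_{2t_1})$.

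Let $V$ be as in the definition of $N_T(C)$, and put $U=V\vee(v1_{G^c})$, so that $\mu(\e^{CU})\le3$. Apply Lemma \ref{L2} to $U$, with $R=t+2t_1$ and
$$W=1_G(X_0)\e^{\int_0^tU(X_r)\d r}k(X_t,X_{t+2t_1}).$$
Here $Mf=\ff1{12}\mu(1_Gf)\psi$ with $\psi=1_GP_t^U1_G$. If $\mu(\psi)>0$, the lemma applies with $r=\mu(\psi)/12$ and $\phi=1_G/\mu(\psi)$. In any case, $\mu(1_GP_t^U1_G)\le12\e^{\kappa(t+2t_1)}$. By stationarity,
$$\E\Big[1_G(X_{-s})\e^{\int_{-s}^{T+t}U(X_r)\d r}1_G(X_{T+t})\Big]\le12\e^{\kappa(T+s+t+2t_1)},\qquad s,t\ge0.$$
Multiply by $\e^{-v(s+t)}$ and integrate in $s$ and $t$. By ergodicity, the path a.s. spends an infinite time in $G$ in both time directions. Since $U-v\ge-v1_G$,
$$\int_T^\infty1_G(X_t)\e^{\int_T^t(U(X_r)-v)\d r}\d t\ge\int_T^\infty1_G(X_t)\e^{-v\int_T^t1_G(X_r)\d r}\d t=\ff1v,$$
and likewise for negative times. We conclude that $\E\,\e^{\int_0^TU(X_r)\d r}\le12v^2\e^{\kappa(T+2t_1)}$, a bound independent of $V$.\end{proof}

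Universal constants require a quantitative spectral gap. This is the first use of the second copy.

\begin{lem}\label{L4} Suppose that for every $f\in\B_b(E)$ with $\mu(f)=0$, \eqref{S} holds for $V=\vv f\otimes f$ and all small $\vv>0$. Then $\|P_{256C}-\mu\|_2^2\le\ff12$.\end{lem}

\begin{proof} Let $T=128C$, let $g$ be a real unit vector in $L^2([0,T])$, and put $\rho=\E(\int_0^Tg(s)f(X_s)\d s)^2$. Let $\mathbb W$ be the Wiener measure on $C([0,nT];\R)$. Let $\Phi\mathbb W$ be the law of the sum of $\sqrt\vv\int_0^\cdot f(X_s)\d s$ and an independent Brownian motion. By the Cameron--Martin formula,
$$\mathbb W(\Phi^2)=\wt\mu\big(\wt P^V_{nT}1\big)\le\|\wt P^V_{nT}\|_2.$$
Let $\omega$ be the coordinate path. The variables $\zeta_i=\int_{iT}^{(i+1)T}g(s-iT)\d\omega(s)$, $0\le i<n$, are independent standard Gaussians under $\mathbb W$, and have second moment $1+\vv\rho$ under $\Phi\mathbb W$. Jensen's inequality and the entropy inequality for $F=\ff{\vv\rho}{2(1+\vv\rho)}\sum_i\zeta_i^2$ give
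$$\log\mathbb W(\Phi^2)\ge\mathbb W(\Phi\log\Phi)\ge\ff n2\{\vv\rho-\log(1+\vv\rho)\}.$$
Letting $n\to\infty$, we obtain
$$\ff{\vv\rho-\log(1+\vv\rho)}{2T}\le\wt\lambda(V)\le\ff{C\vv^2}2\mu(f^2)^2+o(\vv^2).$$
So $\rho\le\sqrt{2CT}\,\mu(f^2)$. Conditioning on $X_0$, we see that $\int_0^Tg(s)P_s\d s$ has norm at most $(2CT)^{1/4}$ on $L_0^2:=\{f\in L^2(\mu):\mu(f)=0\}$. Treating the cosine and the sine separately, we get
$$\Big\|\ff1T\int_0^T\e^{-{\rm i}zs}P_s\,\d s\Big\|_{L^2_0\to L^2_0}\le(8C/T)^{1/4}=\ff12,\qquad z\in\R.$$
We finish with Plancherel's theorem, as in the proof of the Gearhart--Pr\"uss theorem \cite{Pr}. It shows that $w\mapsto T^{-1}\int_0^TP_sw(\cdot-s)\d s$ has norm at most $\ff12$ on $L^2(\R;L^2_0)$. For $f\in L_0^2$, the image of $w(t)=1_{[0,2T]}(t)P_tf$ equals $P_tf$ on $[T,2T]$. Hence $T\mu((P_{2T}f)^2)\le\ff14\cdot2T\mu(f^2)$.\end{proof}

\begin{lem}\label{L5} Assume either \eqref{S}, or that {\bf(G)} holds and the pair process satisfies \eqref{LS*} with $D=0$. Then $\|P_{256C}-\mu\|_2^2\le\ff12$, and $\wt N_T(K_1C)\le4\e^{T/C}$ for all $T>0$ and a universal constant $K_1$.\end{lem}

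\begin{proof} By scaling time we may take $C=1$. Note that $\|\wt P_t-\wt\mu\|_2=\|P_t-\mu\|_2$.

(a) Let $M$ be built from $R,V,W$ as in Lemma \ref{L2} for the pair process, and suppose that $\|M-a\wt\mu\|_2\le a/4$ for some $a>0$. We claim that its spectral radius $r$ satisfies
\begin{equation}\label{SR}\log(3a/4)\le\log r\le R\log\wt\mu(\e^V).\end{equation}
Since $\wt\mu$ is an orthogonal projection of rank one, the spectrum of $M$ lies within distance $a/4$ of $\{0,a\}$, and the part near $a$ is a single simple eigenvalue. This eigenvalue is real, hence equal to $r$. The operators $r^{-n}M^n$ converge to a positivity preserving projection of rank one, which provides $\phi$ and $\psi$ as in Lemma \ref{L2}. The upper bound now follows from that lemma under \eqref{LS*}, and from $0\le M\le\wt P_R^V$ under \eqref{S}.

(b) Under {\bf(G)}, fix $R$ with $\|\wt P_R-\wt\mu\|_2\le\ff18$. If $\|V\|_\infty$ is small, (a) applies to $M=\wt P^V_R$ with $a=1$, and gives \eqref{S} for this $V$. So Lemma \ref{L4} applies under either assumption. In particular, there is a universal $K_0\ge1$ such that
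$$2\e^y\|\wt P_S-\wt\mu\|_2\le\tfrac14\quad\text{for }y\ge0\text{ and }S=K_0(1+y).$$

(c) Let $V\ge0$ be bounded with $\log\wt\mu(\e^V)\le\ff1{4K_0}$. Put $F=\int_0^TV(\wt X_s)\d s$ and $a=\wt\E\,\e^{F\wedge y}\ge1$. Take $R=T+2S$ and $W=\e^{F\wedge y}\circ\theta_S$. Then $M=\wt P_SM_0\wt P_S$, where $\|M_0\|_2\le\e^y$ and $\wt\mu M_0\wt\mu=a\wt\mu$. So $\|M-a\wt\mu\|_2\le\ff14$, and \eqref{SR} gives $a\le3\e^{T+y/2}$. Thus $\wt\P(F\ge y)\le3\e^{T-y/2}$ for all $y\ge0$, whence $\wt\E\,\e^{F/4}\le4\e^T$.

Finally, if $V'\ge0$ and $\wt\mu(\e^{16K_0V'})\le2$, then $V=4V'$ is admissible in (c) by Jensen's inequality. So we may take $K_1=16K_0$.\end{proof}

We come to the main step. Write $I(\cdot\,;\cdot)$ and $I(\cdot\,;\cdot|\cdot)$ for the mutual information and its conditional version. We use the chain rule, the data processing inequality and the continuity along increasing $\sigma$-fields; see \cite{Gy}. Put $m=2^{10}$, and let $j$ run over $\{1,2,4,\dots\}$, so that $\sum_j1/j=2$.

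Let $(Z,u)$ take values in a product of standard Borel spaces. Let $u_1,u_2,\dots$ be conditionally i.i.d. given $Z$, with each $(Z,u_i)$ distributed as $(Z,u)$. For $k=mj$, let $q_j$ be the conditional law of $Z$ given $(u_1,\dots,u_{2k})$. Given all these variables, draw independently
\begin{equation}\label{RS}Z^j_1\sim q_j(\cdot\,|u_1,\dots,u_{2k}),\qquad Z^j_2\sim q_j(\cdot\,|u_{2k+1},\dots,u_{4k}).\end{equation}
Both have the law of $Z$. Conditionally independent copies of this kind were used by Zhang and Yeung \cite{ZY}, and step (b) below is close to the common information inequality of \cite{MMRV}.

\begin{lem}\label{L6} If $I(Z;u)<\infty$, then for every measurable map $F$ into a standard Borel space,
\begin{align}
\sum_j\ff1j\,I(Z_1^j;Z_2^j)&\le4m\,I(Z;u),\label{I1}\\
\sum_j\ff1j\,I\big(F(Z_1^j);F(Z_2^j)\big)&\ge I(Z;u)-4m\,I\big(Z;u\,|F(Z)\big).\label{I2}
\end{align}\end{lem}

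\begin{proof} (a) Put $I_n=I(Z;u_1,\dots,u_n)\le nI_1$ and $I_0=0$. By conditional independence, two disjoint blocks of $n$ and $l$ samples have mutual information
$$g(n,l):=I_n+I_l-I_{n+l}.$$
Hence $I(Z_1^j;Z_2^j)\le2I_{2k}-I_{4k}$, and \eqref{I1} follows by telescoping:
$$\sum_j\ff{2I_{2mj}-I_{4mj}}j=4m\sum_j\Big(\ff{I_{2mj}}{2mj}-\ff{I_{4mj}}{4mj}\Big)\le4mI_1.$$
Let $U=(u_1,\dots,u_k)$, $V=(u_{k+1},\dots,u_{2k})$ and $\delta_j=I(U;V|F(Z))$. The same computation, conditionally on $F(Z)$, gives
\begin{equation}\label{DJ}\sum_j\delta_j/j\le2m\,I(Z;u|F(Z)).\end{equation}

(b) Fix $j$, write $Y_i=F(Z_i^j)$, and take $j$ further samples $w=(u_{4k+1},\dots,u_{4k+j})$. The triple $(Y_1,U,V)$ has the law of $(F(Z),U,V)$, and $Y_1$ is independent of $w$ given $(U,V)$. Therefore
$$I(w;U|Y_1)\le I(U;V|Y_1)+I(w;U|V,Y_1)\le\delta_j+I(w;U,Y_1|V)=\delta_j+I(w;U|V).$$
Since $I(w;U)=g(j,k)$ and $I(w;U|V)=g(j,2k)-g(j,k)$, we get
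$$I(w;Y_1)\ge I(w;U)-I(w;U|Y_1)\ge2g(j,k)-g(j,2k)-\delta_j.$$
The same holds for $Y_2$. On the other hand,
$$I(w;Y_1)+I(w;Y_2)\le I(Y_1;Y_2)+I(w;Y_1,Y_2)\le I(Y_1;Y_2)+g(j,4k).$$
Thus $I(Y_1;Y_2)\ge G(j)-2\delta_j$, where
$$G(j):=4g(j,mj)-2g(j,2mj)-g(j,4mj).$$
By \eqref{DJ}, it remains to prove $\sum_jG(j)/j\ge I_1$.

(c) We have $I_{n+1}-I_n=I_1-I(u_1;u_2,\dots,u_{n+1})$. By the law of large numbers, $(u_i)_{i\ge2}$ determines the conditional law of $u_1$ given $Z$. So these increments decrease to $0$, and
$$I_n=\sum_{r\ge1}\rho_r\,(n\wedge r)\quad\text{with }\rho_r\ge0,\ \ \sum_r\rho_r=I_1.$$
Define $g_r$ and $G_r$ as $g$ and $G$, with $n\wedge r$ in place of $I_n$. Then $0\le g_r(j,l)\le j$. Moreover, $g_r(j,l)=j\wedge r$ if $l\ge r$, and $g_r(j,l)=0$ if $j+l\le r$. Hence:
\begin{itemize}
\item $G_r(j)=j\wedge r$ if $j\ge r/m$;
\item $G_r(j)=0$ if $j\le r/(4m+1)$;
\item $G_r(j)\ge-3j$ for the remaining $j$, of which there are at most three.
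\end{itemize}
If $r\le m$, all terms are non-negative and $G_r(1)=1$. If $r>m$, at least ten values of $j$ lie in $[r/m,r]$, so that $\sum_jG_r(j)/j\ge10-9=1$. In both cases the negative terms sum to at least $-9$. We may therefore sum against $\rho_r$ and exchange the sums, which gives $\sum_jG(j)/j\ge I_1$.\end{proof}

\begin{lem}\label{L7} Let $T=32mC$ and $\vv=\ff1{16m}$. If $\wt N_T(C)<\infty$, then
\begin{equation}\label{SS}\P(X_0\in A,\ X_R\in B)\le c\,\{\mu(A)\vee\mu(B)\}^{1+\vv}\end{equation}
for $R=T+C$ and all measurable $A,B\subset E$, where $c$ depends only on an upper bound for $\wt N_T(C)$.\end{lem}

\begin{proof} Again let $C=1$. Write $\mu(A)\vee\mu(B)=\e^{-H}$ and $\P(X_0\in A,X_R\in B)=\e^{-\ell}$, so that $\ell\ge H$. It suffices to bound $H$ from above under the assumption $\ell\le(1+\vv)H<\infty$.

Put $\Gamma_s=\{X_s\in A,\ X_{s+R}\in B\}$. Let $u$ be uniform on $[-1,0]$, and given $u$, let $Z=(Z(t))_{t\in\R}$ have law $\P(\cdot\,|\Gamma_u)$. Let $\Q^j$ be the law of the pair of paths $(Z_1^j,Z_2^j)$ in \eqref{RS}, and let $\nu_t^j$ be its marginal at time $t$.

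(a) \emph{Entropy at a fixed time.} Let $t\in[0,T]$ and $s\in[-1,0]$, so that $s\le t\le s+R$. By the Markov property, the law $\eta$ of $X_t$ under $\P(\cdot\,|\Gamma_s)$ has $\mu$-density $\e^\ell\alpha\beta$, where $\alpha(x)=\P(X_s\in A|X_t=x)$ and $\beta=P_{s+R-t}1_B$. Since $\mu(\alpha),\mu(\beta)\le\e^{-H}$, the entropy inequality gives
$$\Ent(\eta|\mu)=\ell+\eta(\log\alpha)+\eta(\log\beta)\le\ell+2\Ent(\eta|\mu)-2H.$$
As $\Ent(\eta|\mu)\le\ell<\infty$, this means $\Ent(\eta|\mu)\ge2H-\ell$. Let $a$ be the entropy of the law of $Z$ relative to $\P$, and let $a_t\le a$ be that of $Z(t)$ relative to $\mu$. Averaging over $s$, we obtain
$$a+I(Z;u)=\ell,\qquad a_t+I(Z(t);u)\ge2H-\ell.$$
Subtraction yields $(a-a_t)+I(Z;u|Z(t))\le2\vv H$. Next,
$$\Ent(\Q^j|\wt\P)=2a+I(Z^j_1;Z^j_2),\qquad\Ent(\nu_t^j|\wt\mu)=2a_t+I(Z^j_1(t);Z^j_2(t)).$$
So Lemma \ref{L6} gives, for all $t\in[0,T]$,
\begin{align}
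\sum_j\ff1j\Ent(\Q^j|\wt\P)&\le4m\ell\le8mH,\label{E1}\\
\sum_j\ff1j\Ent(\nu^j_t|\wt\mu)&\ge4a_t+I(Z;u)-4mI(Z;u|Z(t))\ge\ell-8m\vv H\ge\ff H2.\label{E2}
\end{align}

(b) \emph{Regularity in time.} We claim that, with $k=mj$,
\begin{equation}\label{LP}\|\nu_t^j-\nu_s^j\|_{var}\le72k|t-s|.\end{equation}
Since $\P$ is stationary, $\nu_t^j$ is the marginal at time $0$ of the same construction with $u$ uniform on $[-1-t,-t]$. The joint law of $(Z,u)$ then has density $\e^\ell1_{[-1-t,-t]}(u)1_{\Gamma_u}(Z)$ with respect to $\P\otimes\d u$. So the joint laws for $t$ and $s$ are at distance at most $\delta:=2|t-s|$.

If two joint laws are at distance at most $\delta$, then by the triangle inequality their conditional kernels are at distance at most $2\delta$ in the mean, under either marginal. Hence the two laws of $(Z,u_1,\dots,u_n)$ are at distance at most $(2n+1)\delta\le3n\delta$. Taking $n=2k$, we see that the two kernels $q_j$ are at mean distance at most $12k\delta$. The pair \eqref{RS} is obtained from $4k$ samples by using this kernel twice. Its two laws are thus at distance at most $36k\delta$, which proves \eqref{LP}.

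(c) \emph{Averaging in time.} Fix $j$, and put $f_t=\d\nu_t^j/\d\wt\mu$ and $f=T^{-1}\int_0^Tf_t\,\d t$. Let $f^*$ be the supremum of $f_t$ over rational $t\in[0,T]$. For $t_0<\dots<t_n$ we have $\max_if_{t_i}\le f_{t_0}+\sum_i|f_{t_i}-f_{t_{i-1}}|$. So \eqref{LP} gives $\wt\mu(f^*)\le1+72kT$, and also $f_t\le f^*$ a.e. for every $t\in[0,T]$. By the entropy inequality,
$$\ff1T\int_0^T\Ent(\nu^j_t|\wt\mu)\,\d t\le\wt\mu(f\log f^*)\le\wt\mu(f\log f)+\log(1+72kT).$$
The functions $V=n\wedge\log^+f$ satisfy $\wt\mu(\e^V)\le2$. Applying the entropy inequality to $\int_0^TV(\wt X_t)\d t$ and letting $n\to\infty$, we find
$$T\wt\mu(f\log f)\le\Ent(\Q^j|\wt\P)+\log\wt N_T(1).$$
Combine these two bounds, divide by $j$ and sum. By \eqref{E1}, \eqref{E2} and $T=32m$,
$$\ff H2\le\ff H4+\ff2T\log\wt N_T(1)+\sum_j\ff{\log(1+72mjT)}j.$$
The series converges, so $H$ is bounded as required.\end{proof}

The last lemma collects standard facts; compare \cite{BWY} for (2).

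\begin{lem}\label{L8}\begin{enumerate}
\item[$(1)$] If \eqref{SS} holds for some $R,\vv,c>0$ and all $A,B$, then $\|P_{nR}\|_{2\to4}\le N$, where $n$ depends only on $\vv$, and $N$ only on $\vv$ and $c$.
\item[$(2)$] If $\|P_s\|_{2\to4}\|P_t-\mu\|_2\le\ff12$, then $\|P_{s+t}\|_{2\to4}\le1$.
\item[$(3)$] If {\bf(E)} holds and $\|P_s\|_{2\to4}<\infty$ for some $s$, then $P_t$ is hypercontractive.
\end{enumerate}\end{lem}

\begin{proof} (1) We may take $c\ge1$. The left side of \eqref{SS} is also at most $\mu(A)\wedge\mu(B)$. A weighted geometric mean of the two bounds gives
$$\mu(1_AP_R1_B)\le c\{\mu(A)\mu(B)\}^{1/p},\qquad p:=\ff{2+\vv}{1+\vv}<2.$$
Let $q=(p+2)/2$, and let $q'>2$ be its conjugate exponent. If $\mu(|f|^q)\le1$, then $\int_0^\infty\mu(|f|>s)^{1/p}\d s\le\int_0^\infty(1\wedge s^{-q/p})\d s<\infty$. Integration over level sets therefore bounds $\|P_R\|_{q\to q'}$, and hence $\|P_R\|_{2\to q'}$. By Jensen's inequality, $\|P_R\|_{2r\to q'r}\le\|P_R\|_{2\to q'}^{1/r}$ for $r\ge1$. Now iterate.

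(2) Let $a=\mu(f)$, $g=f-a$ and $z=\mu((P_{s+t}g)^4)^{1/4}$, so that $4z^2\le\mu(g^2)$. Since $\mu(P_{s+t}g)=0$,
$$\mu((P_{s+t}f)^4)\le a^4+6a^2z^2+4|a|z^3+z^4\le(a^2+4z^2)^2\le\mu(f^2)^2.$$

(3) By {\bf(E)}, $\|P_t-\mu\|_{\infty\to1}\to0$. Interpolation with $\|P_t-\mu\|_{3\to3}\le2$ gives $\|P_t-\mu\|_{4\to2}\to0$. Hence $\|P_{t+s}-\mu\|_2\to0$, and (2) applies.\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}] (a) By Minkowski's inequality, $\|\wt P_t\|_{2\to4}\le\|P_t\|_{2\to4}^2$. So (1) is Lemma \ref{L1} for the pair process.

(b) Condition {\bf(E)} passes to the pair process. If the latter satisfies \eqref{LS*}, Lemma \ref{L3} gives $\wt N_T(C)<\infty$. By Lemmas \ref{L7} and \ref{L8}(1), $\|P_{K_2C}\|_{2\to4}<\infty$ for a universal $K_2$. Together with Lemma \ref{L8}(3), this proves (4). The proof of Lemma \ref{L8}(3) also shows that {\bf(G)} holds. So in (3) we may always assume {\bf(G)}.

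(c) In both (2) and (3), Lemma \ref{L5} now applies. It bounds $\wt N_T(K_1C)$ by a universal constant for $T=32mK_1C$. By Lemmas \ref{L7} and \ref{L8}(1), $\|P_{K_2K_1C}\|_{2\to4}$ is bounded by a universal constant as well. Since $\|P_{256nC}-\mu\|_2\le2^{-n/2}$, Lemma \ref{L8}(2) completes the proof.\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}] The necessity is Lemma \ref{L1}. For the sufficiency, take $T=8pC/\delta$. By Lemma \ref{L3}, $N_T(C)<\infty$. Let $s=\mu(A)\vee\mu(B)>0$ and $G=\{\varphi>s^{-1/(2p)}\}$. Then $\mu(G)\le\mu(\varphi^\delta)s^{\delta/(2p)}$, and $P_t1_B\le s^{1/(2p)}$ on $G^c$ for $t\ge t_0$. Using $V=-C^{-1}1_G\log\mu(G)$ when $\mu(G)>0$, we get
$$\P\Big(\int_0^T1_G(X_t)\d t\ge\ff T2\Big)\le N_T(C)\mu(G)^{T/(2C)}\le cs^2$$
for a constant $c$. Therefore, by the Markov property,
\begin{align*}\P(X_0\in A,X_{T+t_0}\in B)&\le cs^2+\ff2T\int_0^T\P(X_0\in A,X_t\notin G,X_{T+t_0}\in B)\,\d t\\
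&\le cs^2+2s^{1+1/(2p)}.\end{align*}
We conclude by Lemma \ref{L8}(1) and (3).\end{proof}

\section{Proofs of Theorem \ref{T2} and Corollary \ref{C2}}

We use Girsanov's theorem in its entropy form; see \cite{Fo,Le}. Let \eqref{F} be non-explosive. If $\Q$ is the law of the segments of a weak solution to \eqref{FP}, then
\begin{equation}\label{GI}e_\Q(0,t)\le\ff12\,\E\int_0^t|v(s)|^2\d s,\qquad t>0.\end{equation}
Conversely, every $\Q$ with $e_\Q(0,t)<\infty$ for all $t$ arises from a weak solution for which equality holds. The same is true for a single equation.

We also need a coupling, which is a variant of that in \cite{WY}. Let $Y$ solve one of the equations in \eqref{FP}, with control $v$ and noise $B$, and let $\eta$ be another initial segment. Solve
$$\d\zeta(t)=\ff{\sigma(Y(t)+(1-t)\zeta(t))-\sigma(Y(t))}{1-t}\,\d B(t),\qquad t\in[0,1),\quad\zeta(0)=\eta(0)-Y(0).$$
The coefficient is uniformly Lipschitz in $\zeta$ and vanishes at $\zeta=0$, so that
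\begin{equation}\label{ZE}\sup_{t<1}\E|\zeta(t)|^{2p}\le c_p\,\E|\zeta(0)|^{2p},\qquad p\ge1.\end{equation}
Set $\zeta(t)=0$ for $t\ge1$, $\bar Y_0=\eta$, and $\bar Y(t)=Y(t)+(1-t)\zeta(t)$ for $t\ge0$. Then $\bar Y_{1+r_0}=Y_{1+r_0}$, and $\bar Y$ solves the same equation with the control
\begin{equation}\label{VB}\bar v(t)=\sigma(\bar Y(t))^{-1}\big\{b(Y_t)-b(\bar Y_t)+\sigma(Y(t))v(t)-\zeta(t)\big\}.\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}] (a) Let \eqref{F} be non-explosive. When $b=0$, we apply \eqref{GI}--\eqref{VB} with $v=0$ and see that the laws $P_{1+r_0}(\xi,\cdot)$, $\xi\in\C$, have finite entropy relative to one another. So they are equivalent. By Girsanov's theorem and localization, this remains true for general $b$. By Doob's theorem (see \cite{KS}), if all transition probabilities at some time are equivalent, then an invariant probability measure $\mu$ is unique and satisfies {\bf(E)}. Moreover, $P_{1+r_0}(\xi,\cdot)\ll\mu$ for all $\xi$.

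(b) Let $\|P_t\|_{2\to4}\le1$, and let $\Q$ be the law of a stationary perturbed pair with $\gamma_Y<\infty$. By \eqref{GI} and (a), $h(\Q)\le\gamma_Y/2$ and $\nu_Y\ll\nu_Y\wt P_{1+r_0}\ll\wt\mu$. So Theorem \ref{T1}(1) gives $\Ent(\nu_Y|\wt\mu)\le2t\gamma_Y$.

Conversely, every stationary $\Q$ with $h(\Q)<\infty$ comes from a stationary perturbed pair with $\gamma_Y=2h(\Q)$. Hence \eqref{ST} gives \eqref{LS*} for the pair process, and $P_t$ is hypercontractive by Theorem \ref{T1}(4), in the form proved in Section 2. This proves (1).

(c) Assume \eqref{KH}, and let $Y$ solve one of the equations in \eqref{FP}. Put $U(x)=(1+|x|^2)^{(p+1)/2}/(p+1)$. By It\^o's formula and Young's inequality $s^{p-1}t^{p+1}\le\ff{p-1}{2p}s^{2p}+\ff{p+1}{2p}t^{2p}$, the drift of $U(Y(t))$ is at most
$$c_1(1+|v(t)|^2)-k_1|Y(t)|^{2p}+k_2\,\pi(|Y_t|^{2p}).$$
Here $k_2=\ff{p+1}{2p}\lambda_2$, and $k_1$ may be any number below $\lambda_1-\ff{p-1}{2p}\lambda_2$. We fix $k_1>k_2$. Let $\tau_n=\inf\{t\ge0:|Y(t)|\ge n\}$. Since $\int_0^t\pi(|Y_s|^{2p})\d s\le r_0\|Y_0\|_\infty^{2p}+\int_0^t|Y(s)|^{2p}\d s$, we obtain
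\begin{equation}\label{MO}\begin{split}&\E\Big[U(Y(t\wedge\tau_n))+\int_0^{t\wedge\tau_n}|Y(s)|^{2p}\d s\,\Big|\,Y_0\Big]\\
&\qquad\le c_2\Big\{1+t+\|Y_0\|_\infty^{2p}+\E\Big[\int_0^t|v(s)|^2\d s\,\Big|\,Y_0\Big]\Big\}.\end{split}\end{equation}
For $v=0$ this excludes explosion. For a fixed initial segment it also bounds the time averages of $\E\{|X(s)|^{2p}+|b(X_s)|^2\}$. As $\sigma$ is bounded, the time averages of the laws of $X_s$ are tight in $\C$. The semigroup is Feller, so an invariant probability measure $\mu$ exists by the Krylov--Bogoliubov theorem. It is unique by (a).

(d) Let $(Y^1,Y^2)$ be a stationary perturbed pair with $\gamma_Y<\infty$. Integrate \eqref{MO} over $\{\|Y^i_0\|_\infty\le N\}$, let $n\to\infty$, divide by $t$ and let $t\to\infty$. By stationarity, for every $l>0$,
$$\E\big[l\wedge|Y^i(0)|^{2p}\big]-l\,\P(\|Y_0^i\|_\infty>N)\le c_2(1+\gamma_Y).$$
Letting $N\to\infty$ and then $l\to\infty$, we get $\E|Y^i(s)|^{2p}\le c_2(1+\gamma_Y)$ for all $s\ge-r_0$. The case $v=0$ shows that $\int|\xi(\theta)|^{2p}\mu(\d\xi)\le c_2$ for $\theta\in[-r_0,0]$.

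Now take $(\eta^1,\eta^2)$ with law $\wt\mu$, independent of the pair and of its noise, and construct $\bar Y^i$ from $Y^i$ and $\eta^i$. By \eqref{KH}, \eqref{ZE} and \eqref{VB}, $\E\int_0^{1+r_0}|\bar v(s)|^2\d s\le c_3(1+\gamma_Y)$. The pair $(\bar Y^1,\bar Y^2)$ starts from the invariant measure $\wt\mu$, and its segment has law $\nu_Y$ at time $1+r_0$. So \eqref{GI} and the data processing inequality yield \eqref{ST}, and (2) follows from (1).\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}] The two pair processes satisfy the same assumptions on $\R^{2d}$. We work with them and omit the tildes. Write $L_1=S_1+A$, $L_2=S_2+\alpha A$ and $\Gamma_i(g)=\<a_i\nabla g,\nabla g\>$. Let $\A$ be the algebra of Schwartz functions plus constants. By the usual moment estimates for stochastic flows, both semigroups preserve $\A$. So $\mu$ is invariant, and $\A$ is a core for $L_i$.

Let $\Q$ be stationary with marginal $\nu=f\mu$, and with entropy rate $h<\infty$ relative to the $L_2$-process. We first note that $\nu(V)\le h$ whenever $V$ is bounded and $L_2+V$ is dissipative in $L^2(\mu)$. Indeed, $F=1_{\{f(X_0)\le N\}}\int_0^sV(X_r)\d r$ satisfies $\E_\nu\e^F\le1+N$. Hence
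$$s\{\nu(V)-\|V\|_\infty\nu(f>N)\}\le\Q(F)\le sh+\log(1+N),$$
and we let $s\to\infty$ and then $N\to\infty$.

For $g\in\A$, put $V_i=-S_ig-\Gamma_i(g)$. For $w\in\A$ we have $\mu(wL_2w)=-\mu(\Gamma_2(w))$ and
$$\mu(V_iw^2)=\mu\big(2w\<a_i\nabla w,\nabla g\>-w^2\Gamma_i(g)\big)\le\mu(\Gamma_i(w)).$$
So $L_2+V_2$ and $L_2+V_1/\kappa$ are dissipative, whence $\nu(V_2)\le h$ and $\nu(V_1)\le\kappa h$. Also $-\nu(L_2g+\Gamma_2(g))\le h$, by the inequality $J(\nu)\le h$ with $u=\e^g$. Replacing $g$ by its multiples and optimizing, we obtain
$$|\nu(S_1g)|\vee\ff{|\nu(S_2g)|}{|\alpha|}\vee\ff{|\nu(L_2g)|}{|\alpha|}\le2\sqrt{\kappa h\,\nu(\Gamma_1(g))}.$$
Since $L_1=S_1+(L_2-S_2)/\alpha$, it follows that $-\nu(L_1g+\Gamma_1(g))\le9\kappa h$. In other words, $-\nu(L_1u/u)\le9\kappa h$ for all $u\in\A$ with $\inf u>0$. This class is stable under $P_s^1$ and squaring, and it suffices in the variational formula for the entropy. So the proof of Lemma \ref{L1} gives $\Ent(\nu|\mu)\le36\kappa th$. This is \eqref{LS*} with $C=36\kappa t$ and $D=0$, and Theorem \ref{T1}(3) applies.\end{proof}

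\section{Appendix}

We show that Theorem \ref{T1} fails for one copy. Let $E=\R/\mathbb Z$ with the Lebesgue measure $\mu$, and let $Lf=f'+\mu(f)-f$. The process rotates at unit speed and jumps to a uniform point at rate one.

\begin{prp}\label{PP} This process satisfies {\bf(E)}, {\bf(G)} and
$$\lambda(V)\le\log\mu(\e^V),\qquad\Ent(\nu|\mu)\le J(\nu)$$
for all $V\in\B_b(E)$ and $\nu\ll\mu$. However, $\|P_t\|_{2\to4}=\infty$ for all $t\ge0$.\end{prp}

\begin{proof} We have $P_tf=\e^{-t}f(\cdot+t)+(1-\e^{-t})\mu(f)$. This gives {\bf(E)}, {\bf(G)} and the last assertion.

For the inequalities we may assume $\mu(V)=0$, so that $\kappa:=\log\mu(\e^V)\ge0$. Let $\tau$ be the fractional part of $t$. Full turns do not contribute to the integral of $V$, so by Jensen's inequality,
$$\int_E\e^{\int_0^tV(x+s)\d s}\d x=\int_E\e^{\int_0^\tau V(x+s)\d s}\d x\le\mu(\e^{\tau V})\le\e^{\kappa t}.$$
Conditioning on the jump times, we obtain $P_t^V1\le\e^{\|V\|_\infty+\kappa t}$. The same bound holds for the adjoint, which rotates in the opposite direction. By interpolation, $\lambda(V)\le\kappa$.

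For $c>\kappa$, the function $u=\int_0^\infty\e^{-ct}P^V_t1\,\d t$ belongs to $\D$, and $-Lu/u=V-c+1/u\ge V-c$. Hence $J(\nu)\ge\nu(V)-\log\mu(\e^V)$. Taking the supremum over $V$ finishes the proof.\end{proof}

\end{document}
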